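\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\nf}{\infty}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Interpolation between adjoints on the whole convex hull]
{Multilinear interpolation between adjoints on the whole convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that finitely many restricted weak-type estimates are known, some
for a multilinear operator and some for its adjoints, with target exponents
that may be less than one. Grafakos and Tao showed that such estimates can be
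interpolated when the resulting exponents lie in the Banach range, and asked
whether the entire interior of the convex hull can be reached. We show that
it can, with no additional hypothesis. Restricted weak-type holds at every
tuple of the closed convex hull, and strong-type holds at every interior point
that corresponds to a Lebesgue space estimate, $L^\infty$ inputs included.
Neither range can be enlarged. The argument rests on Maurey's factorization
theorem, which makes an exceptional set independent of one of the input
functions. It cannot in general be made independent of all of them, but one
is enough.
\end{abstract}

\maketitle

\section{Multilinear operators}\label{multi-sec}

We first fix the notation, which largely follows \cite{GT}. Let $m\ge1$, let
$(X_i,\mu_i)$, $0\le i\le m$, be $\sigma$-finite measure spaces, and write
$|E|=\mu_i(E)$ for $E\subseteq X_i$. Let $\cB_i$ be the space of bounded
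measurable functions on $X_i$ that vanish off a set of finite measure. We
consider an $(m+1)$-linear form $\Lambda$ on $\cB_0\times\dots\times\cB_m$
whose adjoints exist. By this we mean that for each $j$
$$
\Lambda(f_0,\dots,f_m)=\int f_j\,T^{*j}(f)\,d\mu_j ,
$$
where $T^{*j}(f)$ depends only on the $f_i$ with $i\ne j$ and is integrable
on sets of finite measure. We put $T=T^{*0}$. The forms of \cite{GT}, whose
kernels are bounded and supported on products of sets of finite measure, are
of this kind.

If the sets $E_i$ have finite measure, then $\Lambda$ is separately
continuous on $\prod L^\nf(E_i)$. By the uniform boundedness principle,
\begin{equation}\label{apriori}
T^{*j}:\prod_{i\ne j}L^\nf(E_i)\to L^1(E_j)\quad\text{is bounded.}
\end{equation}
The size of this bound will never enter our constants. By \eqref{apriori}
and uniform approximation, each estimate below holds on the spaces $\cB_i$ as
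soon as it holds for simple functions.

Let $F^*$ denote the decreasing rearrangement of $F$, and set
$\|F\|_{L^{p,r}}=\|t^{1/p}F^*(t)\|_{L^r(dt/t)}$. For $0<\sigma\le1$ the space
$L^{1/\sigma,1}$ is normed. Splitting a simple function $f$ along the sets
$E_k=\{2^k<|f|\le2^{k+1}\}$ writes it as a finite sum
\begin{equation}\label{atoms}
f=\sum_k c_k|E_k|^{-\sigma}g_k,\qquad |g_k|\le\chi_{E_k},\quad c_k>0,\quad
\sum_k c_k\le4\|f\|_{L^{1/\sigma,1}}.
\end{equation}
For $0<|E|<\nf$ we use the averages
$$
[F]_{E,\rho}=\Big(\frac1{|E|}\int_E|F|^\rho\Big)^{1/\rho},\qquad
[F]_E=[F]_{E,1}.
$$
If $\rho\le1$, then $[\,\cdot\,]_{E,\rho}^\rho$ is subadditive. For
$\sigma\ge0$ we have Kolmogorov's inequalities
\begin{equation}\label{kolm}
\|F\|_{L^{1/\sigma,\nf}}\le\sup_E|E|^\sigma[F]_{E,\rho}
\le(1-\rho\sigma)^{-1/\rho}\|F\|_{L^{1/\sigma,\nf}},
\end{equation}
the first for all $\rho>0$ and the second when $\rho\sigma<1$.

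\begin{definition}
Let $\al=(\al_0,\dots,\al_m)$ satisfy $\sum\al_i=1$ and $\al_i\le1$ for all
$i$. We call $\al$ \emph{$j$-admissible} if $\al_i\ge0$ for all $i\ne j$. As
in \cite{GT}, $\al$ is a \emph{tuple} if at most one entry is non-positive. A
tuple is \emph{good} if all entries are positive and \emph{bad} otherwise,
and its \emph{bad index} is the first position of its smallest entry.
\end{definition}

Interiors are always taken in the hyperplane $\sum\al_i=1$. Let $\al$ be
$j$-admissible and let $q=1/(1-\al_j)$. We say that $\Lambda$ is of
\emph{set-type}, \emph{restricted weak-type}, or \emph{strong-type}
$(\al,j)$ with bound $B>0$ if, respectively,
\begin{align*}
\|T^{*j}((\chi_{E_i})_{i\ne j})\|_{L^{q,\nf}}
 &\le B\prod_{i\ne j}|E_i|^{\al_i},\\
\|T^{*j}(f)\|_{L^{q,\nf}}&\le B\prod_{i\ne j}\|f_i\|_{L^{1/\al_i,1}},\\
\|T^{*j}(f)\|_{L^{q}}&\le B\prod_{i\ne j}\|f_i\|_{L^{1/\al_i}}
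\end{align*}
for all sets of positive finite measure and all $f_i\in\cB_i$. The second
notion is used only when $\al_i>0$ for $i\ne j$. If $\al$ is a tuple and $j$
is its bad index we omit $j$, and recover the restricted weak-type of
\cite{GT}. Set-type is the weakest of the three notions. It implies
\begin{equation}\label{bounded}
\|T^{*j}(f)\|_{L^{q,\nf}}\le CB\prod_{i\ne j}|E_i|^{\al_i}
\qquad\text{whenever } |f_i|\le\chi_{E_i}.
\end{equation}
To see this, expand the positive and negative parts of $\operatorname{Re}f_i$
and $\operatorname{Im}f_i$ in binary, and use \eqref{apriori}, \eqref{kolm}
and the subadditivity of $[\,\cdot\,]^\rho_{E,\rho}$. Throughout, $C$ depends
only on the exponents and interpolation parameters.

When all the estimates concern the same operator, their interpolation is
classical \cite{strichartz}, \cite{janson}, \cite{GK}. For estimates on
different adjoints, Grafakos and Tao \cite{GT} obtained restricted weak-type
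at the \emph{good} tuples of the convex hull, and strong-type at the good
tuples of its interior. They asked whether the whole interior can be reached.
Muscalu, Tao and Thiele \cite[Section 3]{MTT} do reach bad tuples, but under
a stronger hypothesis, called positive type in \cite{GT}: the exceptional set
removed from $E_j$ may depend on the sets $E_i$, but not on the functions
$|f_i|\le\chi_{E_i}$. Later work, for instance \cite{BM}, keeps this
hypothesis, and to our knowledge the question has remained open.

Theorems \ref{rwt} and \ref{strong} below remove the word ``good'' from both
results of \cite{GT}, and so answer the question affirmatively. Section
\ref{sharp-sec} shows that the ranges obtained are exact, and that positive
type does not follow from our hypotheses.

\section{The interpolation theorems}\label{interp-sec}

Our main result says that restricted weak-type is a convex condition on
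tuples.

\begin{theorem}\label{rwt}
Let $\Lambda$ be of restricted weak-type $\al^{(s)}$ with bound $B_s$ for
tuples $\al^{(1)},\dots,\al^{(N)}$. Let $\al=\sum\theta_s\al^{(s)}$ be any
tuple, good or bad, where $\theta_s\ge0$ and $\sum\theta_s=1$. Then $\Lambda$
is of restricted weak-type $\al$ with bound $C\prod B_s^{\theta_s}$.
\end{theorem}

We first prove a version for sets by a real-variable argument, and then treat
the Lorentz norms by a complex-variable one. Both use the following form of
Maurey's factorization theorem \cite{maurey}; see also Nikishin
\cite{nikishin}. The lemma is not new. We include a proof, whose first half
adapts a familiar truncation proof of Grothendieck's inequality.

\begin{lemma}\label{factor}
Let $0<\rho<1$ and $\kappa=\rho/(1-\rho)$. Let $A$ and $E$ have positive
finite measure, and let $S:L^\nf(A)\to L^1(E)$ be a bounded linear operator
with $[Sg]_{E,\rho}\le M\|g\|_\nf$ for all $g$, where $M>0$. Then there is a
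measurable $w:E\to(0,1]$ such that
$$
[w^{-\kappa}]_E\le2,\qquad [w\,Sg]_E\le C_\rho M\|g\|_\nf
\quad\text{for all } g.
$$
\end{lemma}

\begin{proof}
Fix a finite partition of $A$. Let $K$ be the best constant in
\begin{equation}\label{square}
\Big[\Big(\sum_l|Sg_l|^2\Big)^{1/2}\Big]_{E,\rho}
\le K\Big\|\Big(\sum_l|g_l|^2\Big)^{1/2}\Big\|_\nf
\end{equation}
for finite families of functions that are constant on the cells. It is finite
because there are finitely many cells. Suppose $\sum|g_l|^2\le1$, and let
$G=\sum\pm g_l$ with independent random signs. Write $G=G'+G''$, where
$G'=G\chi_{\{|G|\le\lambda\}}$. Pointwise we have
$\E|G''|^2\le\lambda^{-2}\E|G|^4\le3\lambda^{-2}$. By Khintchine's and
Jensen's inequalities,
\begin{align*}
c_\rho\Big[\Big(\sum_l|Sg_l|^2\Big)^{1/2}\Big]_{E,\rho}^\rho
&\le\E[SG']_{E,\rho}^\rho+\big[(\E|SG''|^2)^{1/2}\big]_{E,\rho}^\rho\\
&\le(\lambda M)^\rho+(\sqrt3K/\lambda)^\rho .
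\end{align*}
In the last step we applied \eqref{square} to the finite family of outcomes
of $G''$, weighted by the square roots of their probabilities. Choosing
$\lambda$ with $(\sqrt3/\lambda)^\rho=c_\rho/2$ gives $K\le C_\rho M$. By
density, \eqref{square} holds for all bounded $g_l$ with $K=C_\rho M$, and we
now let $K$ denote this number.

Let $\mathcal U\subset L^1(E)$ be the convex hull of
$\{|Sg|:\|g\|_\nf\le1\}$. A convex combination $u=\sum c_l|Sg_l|$ is at most
$(\sum|S(c_l^{1/2}g_l)|^2)^{1/2}$, so $[u]_{E,\rho}\le K$. Let
$$
\mathcal W=\{w:\ 0\le w\le1,\ [w^{-\kappa}]_E\le2\}.
$$
This set is convex and, by Fatou's lemma, closed in $L^2(E)$. Hence it is
weakly compact. Since it is bounded in $L^\nf$, the map $w\mapsto\int wu$ is
weakly continuous on it for every $u\in L^1(E)$. Given $u\in\mathcal U$, the
function $w=\min(1,(K/u)^{1-\rho})$ satisfies
$w^{-\kappa}\le1+(u/K)^\rho$ and $wu\le K(u/K)^\rho$. Thus $w\in\mathcal W$
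and $[wu]_E\le K$. The minimax theorem \cite{sion} gives
$$
\min_{w\in\mathcal W}\sup_{u\in\mathcal U}[wu]_E
=\sup_{u\in\mathcal U}\min_{w\in\mathcal W}[wu]_E\le K,
$$
as required.
\end{proof}

The next theorem allows $L^\nf$ inputs in both the hypothesis and the
conclusion. The repeated halving in its proof comes from \cite{MTT} and
\cite{GT}. The new step is to freeze all functions except the one dual to the
output, and to apply Lemma \ref{factor} to the resulting linear operator.

\begin{theorem}\label{sets}
For $1\le s\le N$ let $\al^{(s)}$ be $j_s$-admissible, and let $\Lambda$ be
of set-type $(\al^{(s)},j_s)$ with bound $B_s$. Let
$\al=\sum\theta_s\al^{(s)}$ with $\theta_s>0$ and $\sum\theta_s=1$, and put
$B=\prod B_s^{\theta_s}$. Let $J$ be a non-empty set of indices, and suppose
that for some $\be$ in the convex hull of the $\al^{(s)}$
\begin{equation}\label{beta}
\al_i\ge0\quad\text{and}\quad\be_i>0\qquad\text{for all } i\notin J.
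\end{equation}
Fix $0<\rho<1$ with $\rho(1-\al^{(s)}_{j_s})<1$ for all $s$. Then for any
sets $E_0,\dots,E_m$ of positive finite measure there is $j\in J$ such that
\begin{equation}\label{set-concl}
|E_j|\,[T^{*j}(f)]_{E_j,\rho}\le CB\prod_{i=0}^m|E_i|^{\al_i}
\qquad\text{whenever } |f_i|\le\chi_{E_i}.
\end{equation}
In particular, if $J=\{j\}$, then $\Lambda$ is of set-type $(\al,j)$ with
bound $CB$.
\end{theorem}

\begin{proof}
For $t\in(0,\nf)^{m+1}$ write $t^\al=\prod t_i^{\al_i}$ and
$\Phi(t)=\min_sB_st^{\al^{(s)}}$. Start with $t^{(0)}=(|E_0|,\dots,|E_m|)$.
Given $t^{(n)}$, choose $s_n$ attaining the minimum $\Phi(t^{(n)})$ and let
$l_n=j_{s_n}$. If $l_n\in J$, stop and set $j=l_n$. Otherwise form
$t^{(n+1)}$ by halving the coordinate $l_n$ of $t^{(n)}$. If the process never
stops, let $j$ be any element of $J$.

Write $\be=\sum\eta_s\al^{(s)}$ as a convex combination, and set
$$
Q_n=B\,(t^{(n)})^\al,\qquad R_n=(t^{(n)})^\be\prod_sB_s^{\eta_s},\qquad
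\delta=\min_s\theta_s .
$$
By \eqref{beta} we have $Q_n\le Q_0$ and $R_{n+1}\le2^{-b}R_n$, where
$b=\min_{i\notin J}\be_i>0$. For either sign, the numbers
$\theta_s\pm\delta(\eta_s-\theta_s)$ are non-negative and sum to one. A
minimum is at most any geometric mean, so
$$
\Phi(t^{(n)})\le\min\big(Q_n^{1-\delta}R_n^\delta,\,
Q_n^{1+\delta}R_n^{-\delta}\big)
\le Q_0\min(R_n/Q_0,\,Q_0/R_n)^\delta .
$$
Summing two geometric series gives
\begin{equation}\label{path}
\sum_n\Phi(t^{(n)})\le CQ_0 .
\end{equation}

Now fix functions $|f_i|\le\chi_{E_i}$, $i\ne j$. We construct sets
$E_i=E_i^{(0)}\supseteq E_i^{(1)}\supseteq\cdots$ with
$|E_i^{(n)}|\le t_i^{(n)}$, and with $E_i^{(n)}=E_i$ for $i\in J$, such that
the functions $f_i^{(n)}=f_i\chi_{E_i^{(n)}}$ satisfy
\begin{equation}\label{step}
\|T^{*j}(f^{(n)})-T^{*j}(f^{(n+1)})\|_{L^1(E_j)}\le C\Phi(t^{(n)}).
\end{equation}
Suppose that $l=l_n\notin J$. Only the set $E=E_l^{(n)}$ will be changed at
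this step, and if $|E|\le t_l^{(n)}/2$ we leave it unchanged too. Otherwise
$|E|$ is comparable to $t_l^{(n)}$. For $g\in L^\nf(E_j)$ let $Sg$ be the
restriction to $E$ of $T^{*l}$, evaluated with $g$ in position $j$ and
$f_i^{(n)}$ in the positions $i\ne j,l$. By \eqref{bounded} at
$(\al^{(s_n)},l)$ and \eqref{kolm},
$$
[Sg]_{E,\rho}\le C|E|^{-1}\Phi(t^{(n)})\|g\|_\nf .
$$
Take $w$ from Lemma \ref{factor}, and let $E'=\{x\in E:w(x)^{-\kappa}\le4\}$
and $E_l^{(n+1)}=E\setminus E'$. Then $|E_l^{(n+1)}|\le|E|/2$. For every
$g\in L^\nf(E_j)$,
$$
\Big|\int g\,\big(T^{*j}(f^{(n)})-T^{*j}(f^{(n+1)})\big)\,d\mu_j\Big|
=\Big|\int_{E'}f_l\,Sg\,d\mu_l\Big|\le C\Phi(t^{(n)})\|g\|_\nf .
$$
Since $E'$ does not depend on $g$, this proves \eqref{step}.

Suppose that the process stops at time $n$. Then $j_{s_n}=j$ and
$t_j^{(n)}=|E_j|$, so \eqref{bounded} and \eqref{kolm} give
$|E_j|[T^{*j}(f^{(n)})]_{E_j,\rho}\le C\Phi(t^{(n)})$. By \eqref{path} and
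\eqref{step},
$$
|E_j|\,[T^{*j}(f)-T^{*j}(f^{(n)})]_{E_j,\rho}
\le\|T^{*j}(f)-T^{*j}(f^{(n)})\|_{L^1(E_j)}\le CQ_0 .
$$
The two bounds together give \eqref{set-concl}.

If the process does not stop, then $|E_l^{(n)}|\to0$ for some $l\ne j$. It
suffices to show that $T^{*j}(f^{(n)})\to0$ weakly in $L^1(E_j)$, since then
$\|T^{*j}(f)\|_{L^1(E_j)}\le CQ_0$ by \eqref{path} and \eqref{step}. This
follows from a general fact: if $h_i\in\cB_i$, and $A_i^{(n)}\downarrow A_i$
are sets of finite measure, then
$$
\Lambda(h_0\chi_{A_0^{(n)}},\dots,h_m\chi_{A_m^{(n)}})\to
\Lambda(h_0\chi_{A_0},\dots,h_m\chi_{A_m}).
$$
We prove it by induction on the number of non-constant sequences. Suppose that
$A_l^{(n)}$ is non-constant, and let $\nu_n(A)$ be the left side with
$A_l^{(n)}$ replaced by $A\subseteq A_l^{(0)}$. The measures $\nu_n$ are
absolutely continuous with respect to $\mu_l$, and they converge on every set
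by the induction hypothesis. By the Vitali--Hahn--Saks theorem they are
uniformly absolutely continuous. Hence $\nu_n(A_l^{(n)})-\nu_n(A_l)\to0$,
which completes the induction.
\end{proof}

Taking $\be=\al$ and $J=\{i:\al_i\le0\}$ gives an estimate even at points
with several negative entries, which correspond to no Lebesgue space
inequality. If the $\al^{(s)}$ are tuples and $\al$ is $j$-admissible with
$\al_j\le0$, then \eqref{beta} always holds with $J=\{j\}$. Indeed, some
$\al^{(s)}$ has $\al_j^{(s)}\le0$, and it can serve as $\be$. In general the
condition on $\be$ is needed: the Hilbert transform is of set-type
$((0,1),0)$ but not of set-type $((0,1),1)$.

At a bad tuple the target space need not be normable, so Theorem \ref{rwt}
does not follow from Theorem \ref{sets} by summing \eqref{atoms}. We use
instead the subharmonicity argument of Calder\'on and Zygmund \cite{CZ}. The
exceptional sets are replaced by analytic weights, built from outer functions
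as in the interpolation of families of spaces \cite{CCRSW}.

\begin{lemma}\label{two}
Let $\Lambda$ be of restricted weak-type $(\ga,0)$ with bound $B_0$ and of
restricted weak-type $(\be,j)$ with bound $B_1$. Let $0<\theta<1$, and
suppose that $\al=(1-\theta)\ga+\theta\be$ has $\al_i>0$ for all $i\ge1$. Then
$\Lambda$ is of restricted weak-type $(\al,0)$ with bound
$CB_0^{1-\theta}B_1^\theta$.
\end{lemma}

\begin{proof}
After relabelling we may assume that $j=0$ or $j=1$. Take simple functions
with $\|f_i\|_{L^{1/\al_i,1}}=1$, $1\le i\le m$, and decompose them by
\eqref{atoms} as $f_i=\sum_kc_{ik}|E_{ik}|^{-\al_i}g_{ik}$. On the strip
$0\le\operatorname{Re}z\le1$ put $\al(z)=(1-z)\ga+z\be$ and
$$
f_i(z)=\sum_kc_{ik}|E_{ik}|^{-\al_i(z)}g_{ik}\,\phi_{ik}(z).
$$
Here $\phi_{ik}\equiv1$ unless $i=j=1$. In that case $\phi_{1k}$ will be a
bounded continuous $L^\nf(E_{1k})$-valued function, holomorphic in the open
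strip, with $\phi_{1k}(\theta)=1$. By the triangle inequality, for $i\ne j$
and real $t$,
\begin{equation}\label{edges}
\|f_i(\ii t)\|_{L^{1/\ga_i,1}}\le C,\qquad
\|f_i(1+\ii t)\|_{L^{1/\be_i,1}}\le C .
\end{equation}

Fix $E_0\subseteq X_0$ of positive finite measure, and $0<\tau<1$ with
$\tau(1-\ga_0)<1$ and $\tau(1-\be_0)<1$. Let
$$
F(z)=|E_0|^{1-\al_0(z)}\,T(f_1(z),\dots,f_m(z)).
$$
We shall show that
\begin{equation}\label{goal}
[F(\ii t)]_{E_0,\tau}\le CB_0,\qquad[F(1+\ii t)]_{E_0,\tau}\le CB_1 .
\end{equation}
This suffices. Indeed, by \eqref{apriori}, $F$ is bounded and continuous with
values in $L^1(E_0)$, and holomorphic in the open strip. Therefore
$[(B_0/B_1)^{z-\theta}F(z)]_{E_0,\tau}^\tau$ is bounded, continuous and
subharmonic. The maximum principle gives
$[F(\theta)]_{E_0,\tau}\le CB_0^{1-\theta}B_1^\theta$, and \eqref{kolm}
finishes the proof.

If $j=0$, then \eqref{goal} follows at once from \eqref{edges}, \eqref{kolm}
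and the hypotheses. Let $j=1$. The assumption $\al_1>0$ says that
$-\theta\be_1<(1-\theta)\ga_1$. We can therefore choose $\kappa>0$ with
\begin{equation}\label{kappa}
-\kappa\be_1<1,\qquad r:=\kappa(1-\theta)/\theta>1/\ga_1 .
\end{equation}
Put $\rho=\kappa/(1+\kappa)$, so that $\rho(1-\be_1)<1$.

Fix $k$ and write $E=E_{1k}$. For $g\in L^\nf(E_0)$ let $S_tg$ be the
restriction to $E$ of $T^{*1}(g,f_2(1+\ii t),\dots,f_m(1+\ii t))$. The
hypothesis at $\be$, with \eqref{edges} and \eqref{kolm}, gives
$$
[S_tg]_{E,\rho}\le M\|g\|_\nf,\qquad M=CB_1|E_0|^{\be_0}|E|^{\be_1-1}.
$$
The operator $S_t$ is a finite exponential sum in $t$. So by \eqref{apriori}
there is $0<D<\nf$ such that $[S_tg]_E\le D$ and
$[S_tg-S_{t'}g]_E\le D|t-t'|$ whenever $\|g\|_\nf\le1$. Let
$\ve=\min(1,M/D)$. For $t\in\ve\Z$ let $w_t=\max(w,\ve)$, where $w$ is the
weight given by Lemma \ref{factor} for $S_t$. Extend $w_t$ to all real $t$ by
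linear interpolation. Raising the weight to $\ve$ and moving $t$ by at most
$\ve$ each cost at most $\ve D\le M$. By convexity we obtain, for all $t$,
\begin{equation}\label{weights}
\ve\le w_t\le1,\qquad[w_t^{-\kappa}]_E\le2,\qquad
[w_t\,S_tg]_E\le CM\|g\|_\nf .
\end{equation}
Moreover $t\mapsto\log w_t$ is bounded and Lipschitz with values in
$L^\nf(E)$.

Form the Schwarz integral for the strip,
$$
h(z)=\frac12\int_\R\Big(\tan\frac{\pi(z-\ii t)}2
-\ii\operatorname{Im}\tan\frac{\pi(\theta-\ii t)}2\Big)\log w_t\,dt .
$$
It is holomorphic with values in $L^\nf(E)$ and has bounded real part. Since
the data are Lipschitz, it extends continuously to the closed strip, with
$\operatorname{Re}h(\ii t)=0$ and $\operatorname{Re}h(1+\ii t)=\log w_t$.
Also $h(\theta)=\theta\int\log w_t\,d\omega(t)$ for a probability measure
$\omega$ on $\R$. Define
$$
\phi_{1k}(z)=\exp\Big(h(z)-\frac{1-z}{1-\theta}\,h(\theta)\Big).
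$$
This has the properties required above, and $|\phi_{1k}(1+\ii t)|=w_t$.

On the left edge, Jensen's inequality gives
$$
|\phi_{1k}(\ii t)|^r=e^{-\kappa h(\theta)/\theta}
\le\int w_{t'}^{-\kappa}\,d\omega(t'),
$$
so $[\phi_{1k}(\ii t)]_{E,r}^r\le2$. Since $r>1/\ga_1$, H\"older's inequality
yields $\|g_{1k}\phi_{1k}(\ii t)\|_{L^{1/\ga_1,1}}\le C|E|^{\ga_1}$. Summing
in $k$ we get $\|f_1(\ii t)\|_{L^{1/\ga_1,1}}\le C$. The first bound in
\eqref{goal} now follows from the hypothesis at $\ga$.

On the right edge we use duality and \eqref{weights}, with $w_t$ and $S_t$ in
the $k$th term being those constructed for $E_{1k}$:
\begin{align*}
[F(1+\ii t)]_{E_0}
&=|E_0|^{-\be_0}\sup_{|g|\le\chi_{E_0}}
 |\Lambda(g,f_1(1+\ii t),\dots,f_m(1+\ii t))|\\
&\le|E_0|^{-\be_0}\sum_kc_{1k}|E_{1k}|^{1-\be_1}
 \sup_{|g|\le\chi_{E_0}}[w_t\,S_tg]_{E_{1k}}\le CB_1 .
\end{align*}
As $\tau<1$, this implies the second bound in \eqref{goal}.
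\end{proof}

\begin{proof}[Proof of Theorem \ref{rwt}]
We may discard the $s$ with $\theta_s=0$. Let $j$ be the bad index of $\al$.
If $\al$ is good, Theorem \ref{sets} with $J=\{j\}$ and $\be=\al$ gives
set-type $(\al,j)$. The target space is then normable, so \eqref{atoms} and
\eqref{bounded} give the result.

Suppose that $\al$ is bad, say with $j=0$. Then some $\al^{(s)}$, say
$\al^{(1)}$, has a non-positive entry in position $0$, and hence positive
entries elsewhere. Let $n$ be a large integer. Starting from
$\theta_1\al^{(1)}$, add the vectors
$\theta_2\al^{(2)}/n,\dots,\theta_N\al^{(N)}/n$ one at a time, and go through
this list $n$ times. We end at $\al$, and every partial sum is within $O(1/n)$
of the segment from $\theta_1\al^{(1)}$ to $\al$. On that segment the entries
in positions $1,\dots,m$ are bounded below by a positive number. We fix $n$,
depending only on the exponents and the $\theta_s$, so large that these
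entries are positive for every partial sum.

Divide each partial sum by the sum of its entries. This produces a finite
sequence of tuples from $\al^{(1)}$ to $\al$, each a proper convex combination
of the previous one and some $\al^{(s)}$. Lemma \ref{two} applies at every
step. The exponents of the $B_s$ combine in the same way as the tuples do, so
the final bound is $C\prod B_s^{\theta_s}$.
\end{proof}

We now turn to the question raised in \cite{GT}. Here estimates for
characteristic functions are all that is needed.

\begin{theorem}\label{strong}
Let $\Lambda$ be of set-type $(\al^{(s)},j_s)$ with bound $B$ for
$1\le s\le N$. Then $\Lambda$ is of strong-type $(\al,j)$ with bound $CB$ for
every $j$-admissible $\al$ in the interior of the convex hull of the
$\al^{(s)}$. More generally, let $I=\{i\ne j:\al_i>0\}$, let $0<r_i\le\nf$,
and let $1/r=\sum_{i\in I}1/r_i$. Then
$$
\|T^{*j}(f)\|_{L^{1/(1-\al_j),r}}\le CB\prod_{i\in I}\|f_i\|_{L^{1/\al_i,r_i}}
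\prod_{i\notin I,\ i\ne j}\|f_i\|_\nf .
$$
\end{theorem}

\begin{proof}
Take $j=0$. Since $\al$ is interior, $\al_0<1$ and $I$ is non-empty. Freeze
the inputs with $i\notin I$, normalized so that $\|f_i\|_\nf\le1$, and call
the resulting operator $U$.

For small $\ve>0$ consider the points $\ga$ of the hyperplane with
$\ga_i=\al_i\pm\ve$ for $i\in I$ and $\ga_i=0$ for the other $i\ge1$. They are
$0$-admissible and interior, so each is a convex combination of the
$\al^{(s)}$ with positive weights. The hull also contains a point $\be$ near
$\al$ with $\be_i>0$ for all $i\ge1$. Theorem \ref{sets} with $J=\{0\}$ and
\eqref{bounded} give, for every choice of signs,
\begin{equation}\label{near}
U(g)^*(t)\le CB\prod_{i\in I}(|E_i|/t)^{\al_i\pm\ve}
\qquad\text{whenever } |g_i|\le\chi_{E_i}.
\end{equation}

What remains is the usual multilinear Marcinkiewicz argument (cf.\
\cite{janson}, \cite{GK}, \cite{MTT}). Split each simple $f_i$ along the sets
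$\{f_i^*(2^{k+1})<|f_i|\le f_i^*(2^k)\}$. This gives a finite sum
$f_i=\sum_kf_i^*(2^k)g_{ik}$, where $|g_{ik}|\le1$ and $g_{ik}$ is supported
on a set of measure at most $2^{k+1}$. Choose $0<\rho\le\min(1,\min_i r_i)$
with $\rho(1-\ga_0)<1$ for all the points $\ga$. The functional
$F\mapsto2^{-n}\int_0^{2^n}F^*(t)^\rho\,dt$ is subadditive and dominates
$F^*(2^n)^\rho$. Apply it to the expansion of $U(f)$, using \eqref{near} with
the best signs in each term. The result is
$$
2^{n(1-\al_0)}U(f)^*(2^n)\le CB\prod_{i\in I}
\Big(\sum_k2^{-\ve\rho|k-n|}\big(2^{k\al_i}f_i^*(2^k)\big)^\rho\Big)^{1/\rho}.
$$
By Young's inequality on $\ell^{r_i/\rho}$, the $i$th factor has
$\ell^{r_i}$ norm in $n$ at most $C\|f_i\|_{L^{1/\al_i,r_i}}$. H\"older's
inequality gives the Lorentz estimate, and the choice $r_i=1/\al_i$ gives
strong-type.
\end{proof}

\section{Sharpness}\label{sharp-sec}

The ranges in Theorems \ref{rwt} and \ref{strong} are exact for every finite
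set of tuples. The example is a discrete multilinear version of Calder\'on's
operator \cite{calderon}. We write $I_k=[2^k,2^{k+1})$. For $0<\sigma\le1$ the
Hardy--Littlewood rearrangement inequality gives
\begin{equation}\label{HL}
\sum_k2^{k(\sigma-1)}\int_{I_k}|f|\le C\|f\|_{L^{1/\sigma,1}} .
\end{equation}

\begin{proposition}\label{sharp}
Let $\al^{(1)},\dots,\al^{(N)}$ be tuples with convex hull $P$. There are
forms $\Lambda_L$, $L\ge1$, with bounded compactly supported kernels, which are
of restricted weak-type $\al^{(s)}$ for all $s$ uniformly in $L$, and which
have the following properties for every $j$-admissible $\al$.
\begin{enumerate}
\item[(a)] If $\al\notin P$, they are not uniformly of set-type $(\al,j)$.
\item[(b)] If $\al$ is not interior to $P$, they are not uniformly of
strong-type $(\al,j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_i=(0,\nf)$ with Lebesgue measure. For $k\in\Z^{m+1}$ put
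$\Psi(k)=\min_s2^{\al^{(s)}\cdot k}$, and define
$$
\Lambda_L(f_0,\dots,f_m)=\sum_{\max|k_i|\le L}\Psi(k)
\prod_{i=0}^m2^{-k_i}\int_{I_{k_i}}f_i .
$$
If $l$ is the bad index of $\al^{(s)}$, then \eqref{HL} gives
$$
|T^{*l}(f)(x)|\le Cx^{\al_l^{(s)}-1}\prod_{i\ne l}
\|f_i\|_{L^{1/\al_i^{(s)},1}},
$$
and restricted weak-type follows. For (a) and (b) we may take $j=0$.

(a) Choose $v$ with $(\al^{(s)}-\al)\cdot v>0$ for all $s$, and let
$k_i=\lfloor nv_i\rfloor$. For large $L$, testing on the sets $I_{k_i}$ shows
that the bound is at least $\Psi(k)2^{-\al\cdot k}$. This tends to infinity
with $n$.

(b) There is a vector $v$, not a multiple of $(1,\dots,1)$, with
$(\al^{(s)}-\al)\cdot v\ge0$ for all $s$. Subtracting a multiple of
$(1,\dots,1)$ and rescaling, we arrange that $v_0=0$ and $\max|v_i|=1$. For
integers $1\le a,b\le n$ the points $k_i=a+\lfloor bv_i\rfloor$ are distinct,
and they satisfy $\Psi(k)\ge c2^{\al\cdot k}$. Let $L\ge2n$ and
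$f_i=\sum_{|l|\le2n}2^{-l\al_i}\chi_{I_l}$. Then
$\prod_{i\ge1}\|f_i\|_{L^{1/\al_i}}=(4n+1)^{1-\al_0}$. On the other hand
$T(f)\ge cn2^{a(\al_0-1)}$ on $I_a$ for $1\le a\le n$, so
$\|T(f)\|_{L^{1/(1-\al_0)}}\ge cn^{2-\al_0}$. The bound is thus at least $cn$.
\end{proof}

At boundary points with an $L^\nf$ input, which are not tuples, Theorem
\ref{sets} gives only set-type. This cannot be upgraded to a Lorentz estimate
like that of Theorem \ref{rwt}. Take $m=3$,
$\ga=(-1,1,\frac14,\frac34)$, $\be=(\frac12,-1,\frac34,\frac34)$, and
$$
\Lambda(f_0,f_1,f_2,f_3)=\sum_{k=1}^n2^{-3k}
\int_k^{k+1}f_0\int_{I_k}f_1\int_{I_{4k}}f_2\int_{I_0}f_3 .
$$
By the Cauchy--Schwarz inequality and \eqref{HL},
$$
\|T(f)\|_{L^{1/2}}\le C\|f_1\|_{L^1}\|f_2\|_{L^{4,1}}\|f_3\|_{L^{4/3}},
$$
while H\"older's inequality gives
$|T^{*1}(f)(x)|\le Cx^{-2}\|f_0\|_{L^2}\|f_2\|_{L^{4/3}}\|f_3\|_{L^{4/3}}$.
So $\Lambda$ is of restricted weak-type $\ga$ and $\be$, uniformly in $n$. The
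midpoint is $(-\frac14,0,\frac12,\frac34)$. For $f_1=\chi_{[2,2^{n+1})}$,
$f_2=\sum_{k=1}^n2^{-2k}\chi_{I_{4k}}$ and $f_3=\chi_{I_0}$ we have
$\|f_2\|_{L^{2,1}}\le2n$ and $\|T(f)\|_{L^{4/5,\nf}}=n^{5/4}$. Hence there is
no uniform bound from $L^\nf\times L^{2,1}\times L^{4/3,1}$ to $L^{4/5,\nf}$.

Finally, our theorems cannot be obtained by showing that restricted weak-type
implies positive type and then quoting \cite{MTT}. (For factorization in
several variables at once, see \cite{diestel}.) Let $m\ge2$ and $X_i=[0,1]$,
let $r_k$ be the Rademacher functions, and put $h_k(x)=(x-k/n+\ii/n)^{-1}$.
Define
$$
T(f)=\sum_{k=1}^nh_k\int f_1r_k\int f_2r_k\ \prod_{i\ge3}\int f_i .
$$
The weak-type $(1,1)$ bound for the Hilbert transform gives
$\|\sum c_kh_k\|_{L^{1,\nf}}\le C\sum|c_k|$. By the dual form of Khintchine's
inequality, $\sum_k|\int fr_k|^2\le C\|f\|_{L^p}^2$ for $p>1$. So $\Lambda$ is
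of restricted weak-type $\al$, uniformly in $n$, for every tuple with
$\al_0\le0$ and $\al_1,\al_2<1$. However, $\frac1n\sum_k|h_k|\ge c\log n$ on
$[0,1]$. For every $E'\subseteq[0,1]$ with $|E'|\ge\frac12$ there is therefore
a $k$ with $\int_{E'}|T(r_k,r_k,1,\dots,1)|\ge\frac c2\log n$. No single
exceptional set serves all inputs with a uniform bound.

\section{Applications}

The most common situation is that one estimate is known for an operator and
for each of its adjoints. We can now say exactly which strong-type bounds
follow.

\begin{corollary}\label{sym}
Let $1\le u<m+1$, and suppose that for every $0\le j\le m$
$$
\|T^{*j}((\chi_{E_i})_{i\ne j})\|_{L^{u/m,\nf}}\le B\prod_{i\ne j}|E_i|^{1/u}.
$$
Let $1\le p_i\le\nf$ and $1/p=\sum1/p_i$. If $p_i>u$ for all $i$ and $p<u'$,
then
$$
\|T(f_1,\dots,f_m)\|_{L^p}\le CB\prod_{i=1}^m\|f_i\|_{L^{p_i}}
\qquad\text{for all } f_i\in\cB_i .
$$
For no other choice of the $p_i$ does this inequality follow from the
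hypothesis.
\end{corollary}

\begin{proof}
The convex hull of the permutations of $(1-m/u,1/u,\dots,1/u)$ is the simplex
on which $\al_i\le1/u$ for all $i$. Apply Theorem \ref{strong} and
Proposition \ref{sharp}(b) at $\al=(1-1/p,1/p_1,\dots,1/p_m)$.
\end{proof}

The case $u=1$ is that of multilinear Calder\'on--Zygmund operators. The
endpoint estimate for $T$ and its adjoints, with no further information on
the kernel, yields the full range $1<p_i\le\nf$, $p<\nf$ known from
\cite{GTo}. For $m\ge3$ this goes beyond what one gets by interpolating the
good tuples with the endpoint estimate for $T$, the route indicated in
\cite{GT}. When $m=3$, that route stays in the half-space
$1/p_1+1/p_2-1/p_3\le1$. It misses, for example, the bound
$L^{5/4}\times L^{5/4}\times L^5\to L^{5/9}$.

For $u=m=2$ one recovers the local $L^2$ range used in \cite{GT} for the
bilinear Hilbert transform. For larger $m$, bounds
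$L^2\times\dots\times L^2\to L^{2/m}$ are a usual starting point in the study
of rough operators; see \cite{GHHP}. Whenever such a bound is available for an
operator and all its adjoints, even in weak form and only on characteristic
functions, Corollary \ref{sym} gives the whole range $2<p_i\le\nf$,
$2/m<p<2$.

\begin{thebibliography}{99}

\bibitem{BM} C. Benea and C. Muscalu,
\emph{Multiple vector valued inequalities via the helicoidal method},
arXiv:1511.04948.

\bibitem{calderon} A. P. Calder\'on,
\emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz},
Studia Math. \textbf{26} (1966), 273--299.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund,
\emph{On the theorem of Hausdorff--Young and its extensions},
Ann. of Math. Studies \textbf{25}, Princeton, 1950, 166--188.

\bibitem{CCRSW} R. R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher, and G. Weiss,
\emph{A theory of complex interpolation for families of Banach spaces},
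Adv. Math. \textbf{43} (1982), 203--229.

\bibitem{diestel} G. Diestel,
\emph{Factoring multisublinear maps},
J. Funct. Anal. \textbf{266} (2014), 1928--1947.

\bibitem{GHHP} L. Grafakos, D. He, P. Honz\'\i k, and B. J. Park,
\emph{Initial $L^2\times\cdots\times L^2$ bounds for multilinear operators},
arXiv:2010.15312.

\bibitem{GK} L. Grafakos and N. Kalton,
\emph{Some remarks on multilinear maps and interpolation},
Math. Ann. \textbf{319} (2001), 151--180.

\bibitem{GT} L. Grafakos and T. Tao,
\emph{Multilinear interpolation between adjoint operators},
J. Funct. Anal. \textbf{199} (2003), 379--385; arXiv:math/0111141.

\bibitem{GTo} L. Grafakos and R. Torres,
\emph{Multilinear Calder\'on--Zygmund theory},
Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{janson} S. Janson,
\emph{On interpolation of multilinear operators},
Function spaces and applications (Lund, 1986), Lecture Notes in Math.
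\textbf{1302}, Springer, 1988.

\bibitem{maurey} B. Maurey,
\emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a
valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11}, 1974.

\bibitem{MTT} C. Muscalu, T. Tao, and C. Thiele,
\emph{Multi-linear operators given by singular multipliers},
J. Amer. Math. Soc. \textbf{15} (2002), 469--496.

\bibitem{nikishin} E. M. Nikishin,
\emph{Resonance theorems and superlinear operators},
Uspekhi Mat. Nauk \textbf{25} (1970), no.~6, 129--191.

\bibitem{sion} M. Sion,
\emph{On general minimax theorems},
Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{strichartz} R. Strichartz,
\emph{A multilinear version of the Marcinkiewicz interpolation theorem},
Proc. Amer. Math. Soc. \textbf{21} (1969), 441--444.

\end{thebibliography}
\end{document}
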